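\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\begin{center}{\Large Large Quasikernels in Digraphs: Beyond the Exponent $3/4$}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{140mm}
\begin{center}{\bf Abstract}\end{center}
{\small
A quasikernel of a digraph is an independent set from which every vertex can be reached in at most two steps. Wang and Chen proved that every $n$-vertex digraph has a quasikernel dominating $\Omega(n^{3/4})$ vertices, and that every source-free one has a quasikernel of size $n-\Omega(n^{4/5})$. These are the best general bounds towards Spiro's large quasikernel conjecture and the Erd\H{o}s--Sz\'ekely small quasikernel conjecture. We show that each exponent can be raised unless the maximum out-degree $\Delta$ has one particular order of growth. First, every digraph has a quasikernel dominating at least
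\[
n^{-o(1)}\min\{n^{28/37},\,n^{7/8}\Delta^{-1/8}\}
\]
vertices. This exceeds $n^{3/4}$ by a power of $n$ unless $\Delta=n^{1-o(1)}$, and it gives the exponent $28/37$ for regular digraphs of every degree. Second, for source-free digraphs we raise the exponent $4/5$ unless $\Delta=n^{4/5+o(1)}$.
}
\end{minipage}
\end{center}

\section{Introduction and main results}

Digraphs in this paper are finite, without loops or parallel arcs; opposite arcs are allowed. We write $\dist_D(u,v)$ for the directed distance from $u$ to $v$ in a digraph $D$, and $D[S]$ for the subgraph induced by $S\subseteq V(D)$. A set is \emph{independent} if it spans no arc. A vertex $u$ \emph{dominates} $v$ if $u=v$ or $uv\in A(D)$, and a set dominates $v$ if one of its members does. Let $N^+[S]$ be the set of vertices dominated by $S$, let $N^+(S)=N^+[S]\setminus S$, and let $N^-[S]$ be the set of vertices that dominate a member of $S$. A digraph is \emph{source-free} if each vertex has an in-neighbor.

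A \emph{$q$-kernel} of $D$ is an independent set from which every vertex is at distance at most $q$. A $2$-kernel is called a \emph{quasikernel}. The subject begins with a theorem of Chv\'atal and Lov\'asz.

\begin{theorem}\cite{CL}
Every digraph has a quasikernel.
\end{theorem}

The central problem on the size of quasikernels was posed by P.~L.~Erd\H{o}s and Sz\'ekely in 1976.

\begin{conj}\label{small}\cite{ES}
A source-free digraph on $n$ vertices has a quasikernel with at most $n/2$ vertices.
\end{conj}

Conjecture \ref{small} holds for orientations of $4$-colorable graphs \cite{KLS} and for split digraphs \cite{NSS}; see \cite{AG} for other classes. Spiro \cite{S} proved its analogue for $q$-kernels with $q\ge3$. Huang and Yang \cite{HY} settled several of his problems, proving in particular the bound $17n/35$ for source-free bipartite oriented graphs with no directed $4$-cycle. Spiro also stated a companion conjecture.

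\begin{conj}\label{large}\cite{S}
A digraph on $n$ vertices has a quasikernel $Q$ with $|N^+[Q]|\ge n/2$.
\end{conj}

The two problems are equivalent, both for linear bounds \cite{AGLM,S} and for polynomial bounds \cite{S2}. For general digraphs the published bounds are far from linear. In Conjecture \ref{large}, Spiro \cite{S} obtained $n^{1/3}$ in place of $n/2$. Rutschmann \cite{R} raised this to $n^{2/3-o(1)}$, and Spiro \cite{S2} removed the $o(1)$. The best exponents so far are due to Wang and Chen.

\begin{theorem}\label{wc}\cite{WC}
There is a constant $c>0$ such that every $n$-vertex digraph has a quasikernel $Q$ with $|N^+[Q]|\ge cn^{3/4}$, and every source-free $n$-vertex digraph has a quasikernel of size at most $n-cn^{4/5}$.
\end{theorem}

We show that each of these exponents can be raised, except possibly at a single order of growth of the maximum out-degree.

\begin{theorem}\label{th1}
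There is a constant $c>0$ such that every digraph on $n\ge2$ vertices with all out-degrees at most $\Delta$, where $\Delta\ge1$, has a quasikernel $Q$ with
\[
|N^+[Q]|\ge \frac{c}{(\ln n)^{400}}\,n^{3/4}\min\Bigl\{n^{1/148},\Bigl(\frac n\Delta\Bigr)^{1/8}\Bigr\}.
\]
\end{theorem}

For $\Delta\le n^{35/37}$ the exponent is $3/4+1/148=28/37$. If all out-degrees are at least $n^{28/37}$, then every quasikernel dominates that many vertices. This gives the following consequence.

\begin{corollary}
If the maximum out-degree of an $n$-vertex digraph is at most $n^{7/37}$ times its minimum out-degree, then it has a quasikernel $Q$ with $|N^+[Q]|\ge n^{28/37-o(1)}$. In particular, this holds for all regular digraphs.
\end{corollary}

\begin{theorem}\label{th2}
There is a constant $c>0$ such that every source-free $n$-vertex digraph with maximum out-degree $\Delta$ has a quasikernel $Q$ with
\[
n-|Q|\ge\max\Biggl\{\Delta,\ \frac{c}{(\ln n)^{400}}\,n^{4/5}\min\Bigl\{n^{1/230},\Bigl(\frac{n^{4/5}}{\Delta}\Bigr)^{1/9}\Bigr\}\Biggr\}.
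\]
\end{theorem}

Thus the exponent $3/4$ in Theorem \ref{wc} can be sharp only when $\Delta=n^{1-o(1)}$, and the exponent $4/5$ only when $\Delta=n^{4/5+o(1)}$. We do not improve the exponents in these two cases, and our bounds remain sublinear.

As in \cite{R,S2,WC}, we repeatedly delete closed out-neighborhoods. Those papers reach a contradiction by counting. Here the counting is an intermediate step: it leads to a subgraph in which every vertex has a large second in-neighborhood. In that subgraph a sparse random independent set is already a quasikernel, and it can then be enlarged. We prove Theorem \ref{th1} in Section 2 and Theorem \ref{th2} in Section 3.

\section{Proof of Theorem \ref{th1}}

Throughout this section $D$ is a digraph with vertex set $V$, and all neighborhoods are taken in $D$.

\begin{defi}
A \emph{deletion sequence} in $U\subseteq V$ is a sequence $v_1,\dots,v_k$ with $v_i\in U_i$, where $U_1=U$ and $U_{i+1}=U_i\setminus N^+[v_i]$. The set $U_{k+1}$ is a \emph{residual of $U$}, and its \emph{cost} is $|U|-|U_{k+1}|$. A \emph{residual} is a residual of $V$.
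\end{defi}

A residual of a residual is again a residual. The first lemma is the argument of Chv\'atal and Lov\'asz, in the form used in \cite{R,S2,WC}.

\begin{lem}\label{cl}
Let $v_1,\dots,v_k$ be a deletion sequence in $U$, and let $Q'$ be a quasikernel of $D[U_{k+1}]$. Then $D[U]$ has a quasikernel $Q$ such that $Q'\subseteq Q\subseteq Q'\cup\{v_1,\dots,v_k\}$ and $Q\cap U_i$ dominates $v_i$ for every $i$.
\end{lem}

\begin{proof}
Put $Q_{k+1}=Q'$. For $i=k,\dots,1$, let $Q_i=Q_{i+1}$ if $Q_{i+1}$ dominates $v_i$, and let $Q_i=Q_{i+1}\cup\{v_i\}$ otherwise. There is no arc from $v_i$ to $U_{i+1}$, so $Q_i$ is a quasikernel of $D[U_i]$ by induction. Take $Q=Q_1$.
\end{proof}

\begin{lem}\label{half}\cite[Lemma 2.2]{HLNT}
Every digraph has an independent set dominating at least half of its vertices.
\end{lem}

\begin{lem}\label{chernoff}
Let $\xi_1,\dots,\xi_k\in[0,1]$ be random variables revealed in order, each with conditional expectation at most $\beta$ given the past. Then $\Pb(\sum_i\xi_i>3\beta k)\le e^{-\beta k}$.
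\end{lem}

\begin{proof}
As $e^x\le1+2x$ on $[0,1]$, we have $\E\exp(\sum_i\xi_i)\le e^{2\beta k}$. Apply Markov's inequality.
\end{proof}

We now fix the parameters. We may assume that $n=|V|$ is large. Let
\[
L=\ln n,\qquad K=\lceil L^{100}\rceil,\qquad \mu=\min\{n^{1/37},(n/\Delta)^{1/2}\},\qquad R=\lfloor \mu/K^{10}\rfloor .
\]
We will find a quasikernel dominating at least $L^{-400}n^{3/4}\mu^{1/4}$ vertices. If $R=0$, Theorem \ref{wc} provides one. So let $R\ge1$, and put
\[
m=\left\lceil\frac{(n/R)^{1/4}}{K^8R^2}\right\rceil,\qquad u=K^8R^2m,\qquad a=u^2R,\qquad r=\frac{n}{Ku}.
\]
From $n\ge(K^{10}R)^{37}$ and $n\ge(K^{10}R)^2\Delta$ we get
\begin{equation}\label{par}
n\le u^2a\le 2n,\qquad m\ge K^{84}R^7,\qquad m^3\ge K^{4}a,\qquad m^4\ge K^{4}r,\qquad mr\ge\Delta+1 .
\end{equation}
Moreover $r\ge n^{3/4}(R/2)^{1/4}/K\ge L^{-400}n^{3/4}\mu^{1/4}$. For the rest of the section we suppose, for a contradiction, that
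\begin{equation}\label{hyp}
|N^+[Q]|\le r\quad\text{for every quasikernel $Q$ of $D$.}
\end{equation}

\begin{defi}
A set $Z\subseteq V$ is \emph{light} if it is independent and $|N^+[Z]|\le r$. A vertex $v$ is light if $\{v\}$ is light. A \emph{move} replaces a residual $U$ by $U\setminus N^+[Z]$ for a light set $Z\subseteq U$, possibly empty.
\end{defi}

A move produces a residual of $U$ of cost at most $r$. Subsets of light sets are light. By Lemma \ref{cl} and \eqref{hyp}, every quasikernel of $D[U]$ is light whenever $U$ is a residual.

\begin{lem}\label{steer}
Let $U$ be a residual, $Z$ a random light set, and $M$ a positive integer. Then there is a residual $U'$, obtained from $U$ by $M$ moves, such that
\[
\Pb(Z\cap U'\text{ dominates }v)\le 2L/M\quad\text{for all }v\in U'.
\]
\end{lem}

\begin{proof}
Take independent copies $Z_1,\dots,Z_M$ of $Z$. In the $i$th move use the part of $Z_i$ that lies in the current residual. For a fixed $v$, the probability that the next move deletes $v$ does not increase as the residual shrinks. So the probability that $v$ survives and violates the conclusion is at most $e^{-2L}=n^{-2}$. A union bound over $v$ completes the proof.
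\end{proof}

\begin{defi}
A \emph{light measure on $X\subseteq V$} is a random probability measure $\omega$, with finitely many outcomes, whose support is always a light subset of $X$. It is
\begin{itemize}
\item[(i)] \emph{$(N,W,\beta)$-spread} if $\Pb(\omega(S)>\beta)\le e^{-N}$ for every $S\subseteq V$ with $|S|\le W$;
\item[(ii)] \emph{$(N,M,\beta)$-evasive} if $\Pb(\omega(S)>\beta)\le e^{-N}$ for every union $S$ of at most $M$ light sets.
\end{itemize}
\end{defi}

Both properties become weaker when the first two parameters decrease or $\beta$ increases. Both are preserved by taking mixtures. Our plan is to exclude certain spread measures from a large residual (Lemma \ref{core}), and then to show that any obstacle to large second in-neighborhoods produces such a measure (Lemmas \ref{weak} and \ref{second}).

\begin{lem}\label{product}
Let $N'\ge N\ge6$ and $M\ge1$. A light measure $\omega$ that is both $(N',1,\beta)$-evasive and $(N,M,\beta)$-evasive is $\bigl(N/4,\,N'M/(20L^2),\,2\beta\bigr)$-spread.
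\end{lem}

\begin{proof}
Put $s=N'/(3L)$. There are at most $(n+1)^s\le e^{N'/2}$ sets of size at most $s$. Hence the event $\mathcal B$ that $\omega(Z)>\beta$ for some light set $Z$ with $|Z|\le s$ has probability at most $e^{-N'/2}$.

Suppose that $|S|\le N'M/(20L^2)$ and that the event $\mathcal E=\{\omega(S)>2\beta\}$ has probability greater than $e^{-N/4}$. Let
\[
S'=\{v:\Pb(v\in\supp\omega\mid\mathcal E)\ge3L/M\}.
\]
Take $\lfloor M\rfloor$ independent copies of $\supp\omega$ conditioned on $\mathcal E$. They all miss a given vertex of $S'$ with probability at most $n^{-3/2}$. So $S'$ is a union of at most $M$ light sets, and $\Pb(\omega(S')>\beta)\le e^{-N}$.

Given $\mathcal E$, the light set $Z=(S\setminus S')\cap\supp\omega$ has expected size at most $3L|S|/M\le s/2$. Thus, with probability greater than $e^{-N/4}/2$, the event $\mathcal E$ holds and $|Z|\le s$. When this happens, either $\mathcal B$ holds or $\omega(S')>\beta$. Therefore $e^{-N/4}/2<2e^{-N/2}$, contrary to $N\ge6$.
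\end{proof}

We construct light measures as follows. Take a random deletion sequence $v_1,\dots,v_k$ in a residual $U$, together with a random probability measure $\alpha$ on its vertices. For each outcome choose $Q$ as in Lemma \ref{cl}, and transfer the mass of each $v_i$ to a vertex of $Q\cap U_i$ that dominates it. The result is a light measure $\omega$ on $U$, which we call a \emph{lift} of $\alpha$. For every $S\subseteq V$ it satisfies
\begin{equation}\label{lift}
\omega(S)\le\alpha\bigl(\{v_i: S\cap U_i\text{ dominates }v_i\}\bigr).
\end{equation}

\begin{lem}\label{dichotomy}
Let $U$ be a residual, $Y\subseteq U$, and let $k,M\ge K$ be integers. Then one of the following holds.
\begin{itemize}
\item[(i)] A residual of $U$ disjoint from $Y$ can be reached by at most $2LM$ moves and at most $k$ deletions of sets $N^+[y]$ with $y\in Y$.
\item[(ii)] There is a $(k/K,\,kM/K,\,L^{-20})$-spread light measure on $N^-[Y]\cap U$.
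\end{itemize}
\end{lem}

\begin{proof}
Repeat the following while the current residual $G$ meets $Y$. If a light subset of $G$ dominates at least $|Y\cap G|/M$ vertices of $Y\cap G$, use it for a move. Otherwise choose $y\in Y\cap G$ uniformly at random and delete $N^+[y]$. There are at most $2LM$ moves, so if (i) fails, the process always makes at least $k$ random choices.

Let $\omega$ be a lift of the uniform measure on the first $k$ random vertices, and put $\beta=L^{-21}$. If $S$ is a union of at most $\beta M$ light sets, then at each random choice $S\cap G$ dominates $y$ with probability at most $\beta$. By \eqref{lift} and Lemma \ref{chernoff}, $\omega$ is $(\beta k,\beta M,3\beta)$-evasive. By Lemma \ref{product} it is $(\beta k/4,\,\beta^2kM/(20L^2),\,6\beta)$-spread, which gives (ii).
\end{proof}

The next lemma turns spread measures that persist under deletions into measures that are more spread. Its last step is a probabilistic form of the count of deletion sequences by Wang and Chen \cite{WC}, who also remove vertices of small out-degree in order to tell the layers of a sequence apart. The sets $F_k$ below are fingerprints in the sense of the Kleitman--Winston method \cite{KW}.

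\begin{lem}\label{amplify}
Let $U$ be a residual and $X\subseteq V$. Let $t\ge K$ and $h\ge1$ be integers, and let
\[
N\ge Kh,\qquad W\ge K|X|/t^2,\qquad L^{-20}\le\beta\le L^{-3}.
\]
Suppose that
\begin{itemize}
\item[(a)] there is no $(th/K,\,t^2h/K,\,L^{-20})$-spread light measure on $U$;
\item[(b)] for every residual $G$ of $U$ of cost at most $L^2tr$, there is an $(N,W,\beta)$-spread light measure on $X\cap G$.
\end{itemize}
Then some light measure on $U$ is both
\[
\Bigl(\frac{tN}{K},\,\frac{t^3NW}{K|X|},\,L^2\beta\Bigr)\text{-spread}\qquad\text{and}\qquad\Bigl(\frac tK,\,\frac{t^2N}{K},\,L^2\beta\Bigr)\text{-spread}.
\]
\end{lem}

\begin{proof}
For a residual $G$ of $U$, let $G^+=\{v\in G:|N^+[v]\cap G|\ge r/h\}$, and let $\mathcal W(G)$ be the set of $(N,W,\beta)$-spread light measures on $X\cap G^+$. If $G'$ is a residual of $G$, then $\mathcal W(G')\subseteq\mathcal W(G)$.

Apply Lemma \ref{dichotomy} to $G$ with $Y=G\setminus G^+$, $k=th$ and $M=t$. By (a), $G$ has a residual contained in $G^+$ of cost at most $2Ltr+tr$. Together with (b), this shows that
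\begin{equation}\label{nonempty}
\mathcal W(G)\ne\emptyset\quad\text{whenever $G$ has cost at most $4Ltr$ in $U$.}
\end{equation}

\emph{Step 1: shrinking $X$.} Put $\gamma=1/(4L)$. Starting from $G_0=U$ and $X_0=X$, we build residuals $G_i$ of $U$ of cost at most $2itr$ and sets $X_i$ such that
\[
|X_i|\le2^{-i}|X|\qquad\text{and}\qquad \E\,\omega(V\setminus X_i)\le i\gamma\quad\text{for all }\omega\in\mathcal W(G_i).
\]
From $G_i$, keep making moves that delete more than $|X_i|/t$ vertices of $X_i$, for as long as possible. After at most $t$ moves we reach a residual $H$. Suppose that there are a residual $G$ of $H$ of cost at most $tr$ and a set $Y\subseteq X_i$ with $|Y|\le|X_i|/2$ such that $\E\,\omega(X_i\setminus Y)\le\gamma$ for all $\omega\in\mathcal W(G)$. Then put $G_{i+1}=G$ and $X_{i+1}=Y$. If there are no such $G$ and $Y$, stop.

The construction cannot reach $i=\lfloor2L\rfloor$. Indeed, $X_i$ would then be empty, and any $\omega$ given by \eqref{nonempty} would satisfy $1=\E\,\omega(V)\le1/2$. So it stops earlier. We keep the last residual $H$ and write $X^*$ for the last set $X_i$. Then $X^*\neq\emptyset$, and
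\begin{equation}\label{hard}
|N^+[Z]\cap X^*\cap H|\le|X^*|/t\quad\text{for every light }Z\subseteq H.
\end{equation}

\emph{Step 2: small marginals.} Let $G$ be a residual of $H$ of cost at most $tr$. We claim that there is an $(N/2,W,8L\beta)$-spread light measure $\alpha_G$ on $X^*\cap G^+$ with
\begin{equation}\label{marginal}
\E\,\alpha_G(v)\le192L^2/|X^*|\quad\text{for all }v.
\end{equation}
For $j=1,\dots,|X^*|$ in turn, we define a random measure $\omega'_j$ of total mass at most $1$. The set
\[
Y_j=\Bigl\{v\in X^*:\sum_{i<j}\E\,\omega'_i(v)\ge2\Bigr\}
\]
has size at most $|X^*|/2$. Since Step 1 stopped, some $\omega_j\in\mathcal W(G)$ has $\E\,\omega_j(X^*\setminus Y_j)>\gamma$. Let $\omega'_j$ be the restriction of $\omega_j$ to $X^*\setminus Y_j$.

Let $\omega'$ be $\omega'_j$ for a uniformly random $j$. Then $\E\,\omega'(v)\le3/|X^*|$ for all $v$, and $\E\,\omega'(V)>\gamma$. Hence $\omega'(V)\ge\gamma/2$ with probability at least $\gamma/2$. Condition on this event and put $\alpha_G=\omega'/\omega'(V)$. Since $2/\gamma=8L$, we obtain \eqref{marginal}, and for $|S|\le W$ we have $\Pb(\alpha_G(S)>8L\beta)\le8Le^{-N}\le e^{-N/2}$. This proves the claim.

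\emph{Step 3: a random sequence of moves.} Let $H_1=H$. For $k=1,\dots,t$, draw $\alpha_k$ with the law of $\alpha_{H_k}$ and put $H_{k+1}=H_k\setminus N^+[\supp\alpha_k]$. Let $\omega$ be a lift, in $H$, of $\alpha=(\alpha_1+\dots+\alpha_t)/t$.

Fix a union $S$ of at most $M$ light sets and let $T=N^+[S\cap H]\cap X^*\cap H$. By \eqref{lift} and \eqref{hard},
\[
\omega(S)\le\alpha(T)\qquad\text{and}\qquad |T|\le M|X^*|/t.
\]
If $M=\beta t/(192L^2)$, then by \eqref{marginal} each $\alpha_k(T)$ has conditional expectation at most $\beta$. So Lemma \ref{chernoff} shows that
\begin{equation}\label{ev1}
\omega\text{ is }\Bigl(\beta t,\ \frac{\beta t}{192L^2},\ 3\beta\Bigr)\text{-evasive}.
\end{equation}

Now take $M=\beta t^2W/(2L|X|)$, so that $2L|T|\le\beta tW$. For $F\subseteq V$, let $T_k(F)$ be the set of $v\in T\cap H_k$ such that $F$ dominates at least half of $N^+[v]\cap H_k$.

Build $F_k$ by going through $\supp\alpha_k$ and taking a vertex $v$ whenever the vertices already taken dominate less than half of $N^+[v]\cap H_k$. Each vertex taken dominates more than $r/(2h)$ new vertices, and $\supp\alpha_k$ is light. Hence $|F_k|\le2h$. By construction, $T\cap\supp\alpha_k\subseteq T_k(F_k)$.

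If $v\in T_k(F_k)$, then $N^+[v]\cap H_k$ is nonempty and the $k$th move deletes at least half of it. So each $v$ lies in $T_k(F_k)$ for at most $2L$ values of $k$. It follows that $\sum_k|T_k(F_k)|\le\beta tW$, and hence $|T_k(F_k)|>W$ for at most $\beta t$ values of $k$.

Call $k$ \emph{bad} if some $F$ with $|F|\le2h$ satisfies $|T_k(F)|\le W$ and $\alpha_k(T_k(F))>8L\beta$. The sets $T_k(F)$ are determined before $\alpha_k$ is drawn. So, given the past, $k$ is bad with probability at most $(n+1)^{2h}e^{-N/2}\le e^{-N/3}$. Thus at least $\beta t$ indices are bad with probability at most $2^te^{-\beta tN/3}\le e^{-\beta tN/4}$. Outside this event, $\alpha(T)\le8L\beta+2\beta$. Therefore
\begin{equation}\label{ev2}
\omega\text{ is }\Bigl(\frac{\beta tN}4,\ \frac{\beta t^2W}{2L|X|},\ 9L\beta\Bigr)\text{-evasive}.
\end{equation}

The middle parameters in \eqref{ev1} and \eqref{ev2} are at least $1$. Apply Lemma \ref{product} with $N'=\beta tN/4$, first to \eqref{ev2} alone and then to \eqref{ev2} and \eqref{ev1}. We find that $\omega$ is
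\[
\Bigl(\frac{\beta tN}{16},\,\frac{\beta^2t^3NW}{160L^3|X|},\,18L\beta\Bigr)\text{-spread}\quad\text{and}\quad\Bigl(\frac{\beta t}4,\,\frac{\beta^2t^2N}{15360L^4},\,18L\beta\Bigr)\text{-spread}.
\]
As $\beta\ge L^{-20}$ and $K\ge L^{100}$, the lemma follows.
\end{proof}

\begin{lem}\label{core}
There is a residual $U^*$ with $|U^*|\ge n/2$ such that
\begin{itemize}
\item[(i)] each vertex of $U^*$ is dominated by at most $2LKr$ light vertices of $U^*$;
\item[(ii)] there is no $(K^5R,\,Ka,\,L^{-9})$-spread light measure on $U^*$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $w\in V$ uniformly, and let $Z=\{w\}$ if $w$ is light and $Z=\emptyset$ otherwise. Lemma \ref{steer} with $M=u$ gives a residual satisfying (i), because $n/u=Kr$. Property (i) passes to subsets.

Next make moves with light sets of size greater than $a$ for as long as possible. By Lemma \ref{cl}, one light set dominates all the sets used. So there are at most $r/a\le u$ such moves. Call the resulting residual $U^{(0)}$.

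We construct residuals $U^{(0)}\supseteq\dots\supseteq U^{(4)}$ such that there is no $(N_j,W_j,L^{-2j-1})$-spread light measure on $U^{(j)}$, with the following parameters.
\[
\begin{array}{c|c|c|c|l}
j&N_j&W_j&h&\text{conclusion of Lemma \ref{amplify} used}\\ \hline
0&Ka&a&&\\
1&K^3uR&Ka&K^2uR&\text{first: }(K^2a,\ K^3a)\\
2&u/K&K^3aR&K^4R&\text{first: }(u^2/K^2,\ Ka)\\
3&u/K&Ka&K^4R&\text{second: }(u/K,\ u^3/K^2)\\
4&K^5R&Ka&K^4R&\text{second: }(u/K,\ K^4a)
\end{array}
\]
For $j=0$, the support of such a measure would be one of at most $(n+1)^a$ sets of size at most $a$. Each would occur with probability at most $e^{-Ka}$, which is impossible.

For $j\ge1$, consider Lemma \ref{amplify} for $U=U^{(j-1)}$, $X=V$, $t=u$, $(N,W,\beta)=(N_j,W_j,L^{-2j-1})$ and $h$ as in the table. By \eqref{par}, $N_j\ge Kh$ and $W_j\ge Kn/u^2$. The pair $(uh/K,u^2h/K)$ equals $(Ka,Kua)$ for $j=1$ and $(K^3uR,K^3a)$ for $j\ge2$. So (a) follows from row $0$ or row $1$, respectively.

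Suppose that (b) also holds. Since $n\le u^2a$, we obtain a spread light measure on $U^{(j-1)}$ whose first two parameters are listed in the last column and whose third is $L^{-2j+1}$. The listed parameters are at least $N_{j-1}$ and $W_{j-1}$, because $u\ge K^5R^2$. This contradicts the choice of $U^{(j-1)}$. Hence (b) fails, which gives $U^{(j)}$ at a further cost of at most $L^2ur$.

The total cost is at most $(2+4L^2)ur=(2+4L^2)n/K\le n/2$. Take $U^*=U^{(4)}$.
\end{proof}

\begin{defi}
A vertex $v$ of a residual $G$ is \emph{weak in $G$} if some deletion sequence in $G$ starts with $v$, has cost at most $L^3mr$, and leaves no light in-neighbor of $v$.
\end{defi}

Such a sequence forces one of its own vertices into the quasikernel of Lemma \ref{cl}. We use this to get rid of weak vertices.

\begin{lem}\label{weak}
Some nonempty residual of $U^*$ has no weak vertex.
\end{lem}

\begin{proof}
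Suppose not. Put
\[
\ell=u/m=K^8R^2,\qquad p=K^6R,\qquad M=u/p,\qquad k=\ell M.
\]
We run a process whose state consists of a residual $G$ and a set $Y$ disjoint from $G$. Initially $G=U^*$ and $Y=\emptyset$. At each moment let
\[
B=\{v\in G:|N^+[v]\setminus Y|\le r/\ell\}.
\]
A \emph{step} is determined by the following rules.
\begin{itemize}
\item[(S1)] If $B\ne\emptyset$ and a light subset of $G$ dominates at least $|B|/K$ vertices of $B$, use it for a move.
\item[(S2)] If $B\ne\emptyset$ and there is no such set, choose $v\in B$ uniformly at random and delete $N^+[v]$ from $G$.
\item[(S3)] If $B=\emptyset$, choose a weak vertex of $G$ and a deletion sequence $A$ showing that it is weak. Delete $N^+[A]$ from $G$ and add $N^+[A]$ to $Y$.
\end{itemize}
The choices in (S1) and (S3) follow a fixed rule. The process has $p$ \emph{periods}. A period begins with $M$ \emph{opening moves}, specified below, and continues until $k$ steps of type (S2) have been made.

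We first show that $G$ never becomes empty, whatever the opening moves are. Apply Lemma \ref{cl} to all deletions made up to some time, obtaining a light set $Q$. Consider a step (S3) made in state $(G,Y)$, with weak vertex $v$ and sequence $A$. Some $w\in Q\cap G$ dominates $v$. Every vertex of $Q\cap G$ lies in $A$ or in $G\setminus N^+[A]$. The latter set contains neither $v$ nor a light in-neighbor of $v$, so $w\in A$. Since $B=\emptyset$, the set $N^+[w]\setminus Y$ has more than $r/\ell$ elements, and this step adds it to $Y$. Different steps therefore give disjoint subsets of $N^+[Q]$. Hence there are fewer than $\ell$ steps (S3).

While $Y$ is unchanged, $B$ can only shrink. So there are at most $2LK\ell\le u$ steps (S1). A step (S2) costs at most $r/\ell$. The total cost is thus at most
\[
pMr+ur+pk\,\frac r\ell+\ell L^3mr=(3+L^3)ur<n/2,
\]
and the process runs to its end.

We now choose the opening moves. Let $(G,Y)$ be the state at the start of a period. For a residual $G'$ obtained from $G$ by $M$ moves and a light set $Z$, run the rest of the period from $(G',Y)$. Let $f(G',Z)$ be the expected proportion of its $k$ random vertices that are dominated by $Z\cap G'$. By Lemma \ref{steer}, for every distribution of $Z$ there is a $G'$ with $\E_Zf(G',Z)\le2L/M$. By the minimax theorem, there is a distribution of $G'$ with
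\begin{equation}\label{minimax}
\E_{G'}f(G',Z)\le2L/M\quad\text{for every light set }Z.
\end{equation}
We draw the opening moves from this distribution.

Let $\omega$ be a lift of the uniform measure on the $pk=\ell u$ vertices chosen in steps (S2), and put $\beta=L^{-10}$. In such a step, for a fixed light set $Z$, the set $Z\cap G$ dominates the chosen vertex with probability at most $1/K\le\beta$. By \eqref{lift} and Lemma \ref{chernoff}, $\omega$ is $(\beta\ell u,1,3\beta)$-evasive. Applying Lemma \ref{chernoff} to the $p$ periods instead, and using \eqref{minimax}, we see that $\omega$ is also $(\beta p,\,\beta M/(2L),\,3\beta)$-evasive. By Lemma \ref{product}, it is
\[
\Bigl(\frac{\beta p}4,\ \frac{\beta^2\ell uM}{40L^3},\ 6\beta\Bigr)\text{-spread}.
\]
Since $p=K^6R$ and $\ell uM=K^2a$, this contradicts Lemma \ref{core}(ii).
\end{proof}

The next lemma is the only place where the bound on the out-degrees is used.

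\begin{lem}\label{second}
Let $H$ be a residual of $U^*$ with no weak vertex, and let $v\in H$. Then the set
\[
X_v=\{w\in H: w\text{ is light and }\dist_{D[H]}(w,v)\le2\}
\]
has at least $K^2r$ elements.
\end{lem}

\begin{proof}
Suppose that $|X_v|<K^2r$, and let $U=H\setminus N^+[v]$. By \eqref{par}, $U$ has cost at most $\Delta+1\le mr$ in $H$.

Let $G$ be a residual of $U$ of cost at most $L^2mr$, and let $Y$ be the set of light in-neighbors of $v$ in $G$. Apply Lemma \ref{dichotomy} to $G$ and $Y$ with $k=M=m$. Outcome (i) would give a deletion sequence in $H$ that starts with $v$, leaves no light in-neighbor of $v$, and has cost at most $(L^2+2L+2)mr\le L^3mr$. Then $v$ would be weak. So outcome (ii) holds. The vertices in the support of a light measure are light, so we have an $(m/K,m^2/K,L^{-20})$-spread light measure on $X_v\cap G$.

This verifies (b) of Lemma \ref{amplify} for
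\[
X=X_v,\quad t=m,\quad h=K^{18}R^5,\quad N=m/K,\quad W=m^2/K,\quad\beta=L^{-20}.
\]
By \eqref{par}, $N\ge Kh$ and $W\ge K|X_v|/m^2$. Since $mh/K\ge K^5R$ and $m^2h/K=Ka$, condition (a) follows from Lemma \ref{core}(ii). Hence there is an $(m/K,\,m^3/K^2,\,L^{-18})$-spread light measure on $U$. As $m^3\ge K^4a$, this contradicts Lemma \ref{core}(ii).
\end{proof}

We can now complete the proof.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $H$ be given by Lemma \ref{weak}, and let $E$ be the set of light vertices of $H$. By Lemma \ref{second}, $|E|\ge K^2r$. Say that a vertex \emph{blocks} itself and all its in- and out-neighbors; this relation is symmetric. By Lemma \ref{core}(i), each vertex of $E$ blocks at most $d=3LKr$ vertices of $E$.

Choose $w_1,\dots,w_k\in E$ independently and uniformly, where $k=\lfloor|E|/(6d)\rfloor$. Let $I$ consist of those $w_i$ that are not blocked by any $w_j$ with $j<i$. Then $I$ is independent.

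Fix $v\in H$ and put $\beta=|X_v|/|E|$. Each $w_i$ blocks at most $d$ vertices of $X_v$, and at most $\beta d$ in expectation. By Lemma \ref{chernoff}, except with probability $e^{-\beta k}$, at most $3\beta kd\le|X_v|/2$ vertices of $X_v$ are ever blocked. As long as at most half of $X_v$ is blocked, the next choice is an unblocked vertex of $X_v$ with probability at least $\beta/2$. By Lemma \ref{second}, $\beta k\ge|X_v|/(7d)\ge K/(21L)$. Therefore
\[
\Pb(I\cap X_v=\emptyset)\le e^{-\beta k}+e^{-\beta k/2}<1/n.
\]
So we can fix an outcome in which $I$ meets $X_v$ for every $v\in H$. Then $I$ is a quasikernel of $D[H]$.

The set $I$ blocks at most $kd\le|E|/6$ vertices of $E$. By Lemma \ref{half}, the unblocked vertices of $E$ contain an independent set $J$ dominating at least $5|E|/12>r$ vertices. Now $I\cup J$ is a quasikernel of $D[H]$. By Lemma \ref{cl} it extends to a quasikernel of $D$, which contradicts \eqref{hyp}.
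\end{proof}

\section{Proof of Theorem \ref{th2}}

For a digraph $D$, let $\kappa(D)$ be the least number of quasikernels of $D$ whose union dominates $V(D)$. The following lemma is contained in Spiro's proof of \cite[Lemma 3.4]{S2}. We include the argument for completeness.

\begin{lem}\label{transfer}\cite{S2}
Let $Q$ be a smallest quasikernel of a source-free $n$-vertex digraph $D$. Put $g=n-|Q|$ and $F=V(D)\setminus N^+[Q]$. Then $n\le(\kappa(D[F])+2)g$.
\end{lem}

\begin{proof}
Choose $Q_1\subseteq Q$ with $N^+(Q_1)=N^+(Q)$ and $|Q_1|\le|N^+(Q)|\le g$, and let $Q_2=Q\setminus Q_1$. No $v\in Q_2$ has an in-neighbor in $N^+(Q)$, since otherwise $Q\setminus\{v\}$ would be a quasikernel. So each $v\in Q_2$ has an in-neighbor in $F$.

For a quasikernel $P$ of $D[F]$, let $C_P$ be the set of vertices of $Q_2$ at distance at most $2$ from $P$. There is no arc from $Q$ to $F$, so
\[
P\cup(Q_2\setminus C_P)\cup(Q_1\setminus N^+(P))
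\]
is independent. It dominates $Q_1$ and reaches $F\cup Q_2$ within two steps, so it is a quasikernel of $D$. By the minimality of $Q$, we have $|C_P|\le|P|\le g$. If a family of quasikernels $P$ dominates $F$, then the sets $C_P$ cover $Q_2$. Hence $|Q_2|\le\kappa(D[F])g$, and the lemma follows from $n=|Q_1|+|Q_2|+g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $Q$, $g$ and $F$ be as in Lemma \ref{transfer}, and write $L=\ln n$. Apply Lemma \ref{cl} to the sequence consisting of one vertex $v$ of out-degree $\Delta$. The resulting quasikernel avoids $N^+(v)$, so $g\ge\Delta$.

For the other bound we may assume that $n$ is large. Let $c\le1$ be the constant of Theorem \ref{th1}, and put
\[
\psi=c^{-1}L^{400}\max\{g^{9/37},(g\Delta)^{1/8}\}.
\]
Since $|F|\le g$, Theorem \ref{th1} shows that, for every nonempty $U\subseteq F$, some quasikernel of $D[U]$ dominates at least $|U|/\psi$ vertices of $U$. Starting from $U=F$, repeatedly delete the closed out-neighborhood of such a quasikernel. After at most $\psi L+1$ rounds nothing remains. By Lemma \ref{cl}, each set used extends to a quasikernel of $D[F]$. Thus $\kappa(D[F])\le\psi L+1$, and Lemma \ref{transfer} gives
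\[
n\le4\psi Lg=4c^{-1}L^{401}\max\{g^{46/37},\,g^{9/8}\Delta^{1/8}\}.
\]
Consequently $g\ge(c/4)L^{-400}\min\{n^{37/46},\,n^{8/9}\Delta^{-1/9}\}$, which is the required bound.
\end{proof}

\end{document}
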